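\documentclass[11pt,leqno]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.15in]{geometry}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\spin}{\mathrm{Spin}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Map}{Map}
\newenvironment{result}[1]{\par\medskip\noindent{\bf #1}\quad\slshape}{\par\medskip}
\newenvironment{pf}{\par\noindent{\bf Proof}\quad}{\hfill$\square$\par\medskip}

\title{Equivalences to the existence of stably exotic $4$-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine, for every finitely presented fundamental group, which
Stiefel--Whitney classes $w_1,w_2$ occur for closed smooth $4$-manifolds that
are stably homeomorphic but not stably diffeomorphic. There are exactly three
obstructions, and the last one extends the Galewski--Matumoto--Stern
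obstruction to triangulating a $5$-manifold. We also show that a closed
topological $5$-manifold has a simplicial triangulation if and only if it is
the union of two open sets, with $w_1=0$ on one and $w_2=0$ on the other.
\end{abstract}

\section{Introduction}

Two closed connected smooth $4$-manifolds form a \emph{stably exotic pair} if
connected sums with copies of $S^2\times S^2$ can make them homeomorphic but
cannot make them diffeomorphic. By work of Gompf \cite{Go}, the members of such
a pair are non-orientable and have spin universal covers. If $\pi$ is their
fundamental group, their tangential classes $w_1$ and $w_2$ are therefore
induced from unique classes $0\ne a\in H^1(\pi;\Z/2)$ and $b\in H^2(\pi;\Z/2)$.
We call $(\pi,a,b)$ the \emph{type}, and write $SE$ for the assertion that a
given type contains a stably exotic pair. Cappell and Shaneson \cite{CS} found
the first pair, and Kreck \cite{K1} proved $SE$ whenever $b=0$. Kasprowski and
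Powell \cite{KP} took up the problem of deciding $SE$ for all types. Kreck's
surgery theory reduces it to the question whether
\begin{equation}
[K3]\ne 0\quad\text{in}\quad\Omega_4(B\pi),\tag{1.1}
\end{equation}
a spin bordism group twisted by $a$ and $b$. Kasprowski and Powell found an
obstruction in degree three, which is $ab$ in our notation, and another in
degree four. They thereby solved the problem for groups whose fifth homology
vanishes. To our knowledge the general case has remained open, as has the
question whether any further obstruction occurs.

We approach the problem through triangulations. By Galewski--Stern \cite{GS1}
and Matumoto \cite{Mat}, the only obstruction to a simplicial triangulation in
dimensions at least five is a Bockstein of the Kirby--Siebenmann class $KS$.
For a closed connected topological $5$-manifold $V$ the condition for
triangulability is
\begin{equation}
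e(V):=\langle Sq^1KS(V),[V]\rangle=\langle w_1(V)\,KS(V),[V]\rangle=0.\tag{1.2}
\end{equation}
Necessity follows from \cite{GS2} and Manolescu's theorem \cite{Man}. For
sufficiency, (1.2) forces the integral Bockstein of $KS(V)$ to vanish, since
$H^5(V;\Z)$ is $\Z$ or $\Z/2$, and this is enough by \cite[Section~2]{R}.
Randall \cite{R} converts the vanishing of the triangulation obstruction on a
family of manifolds into a lifting problem, which he then tests on small
universal examples. We follow that plan. The family consists of the
$5$-manifolds whose classes $w_1,w_2$ are induced from $a,b$, and the lifting
problem is to deform the map $(a,b)$ into $K(\Z/2,1)\vee K(\Z/2,2)$.

Our answer is that $SE$ holds if and only if some $u\in H^2(\ker a;\Z/2)$
satisfies
\begin{equation}
\tr(u)=b,\qquad N(u)=0,\qquad \omega(u)=0.\tag{1.3}
\end{equation}
Here $\tr$ is the transfer and $N$ is the Evens norm \cite{Ev}. The invariant
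$\omega(u)$ is a homomorphism to $\Z/4$ from an explicit subgroup of the
twisted fifth homology of $\pi$. Its definition involves no manifolds, but its
value on the class of a $5$-manifold $V$ of the family is $2e(V)$. The first two
conditions say that $[K3]$ is non-zero over the $4$-skeleton of $B\pi$, which
is the range treated in \cite{KP}. We construct $\omega$ in section~2. In
section~3 we prove the criterion and show that the third condition does not
follow from the other two.

\section{Triangulations and twisted spin bordism}

Omitted coefficients are $\Z/2$. Put $K_i=K(\Z/2,i)$ and $K=K_1\times K_2$.
Throughout, $X$ is a space of the homotopy type of a CW complex, with a map
$(a,b)\colon X\to K$. Its $n$-skeleton is $X^n$, and a superscript $a$ on a
coefficient group denotes the twist by the sign $(-1)^a$.

An \emph{$X$-manifold} is a compact smooth or topological manifold $M$, with a
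map $f\colon M\to X$ and a homotopy from $(a,b)\circ f$ to the composite
$(w_1,w_2)\colon M\to BTOP\to K$. Let $\Omega_n(X)$ be the bordism group of
closed smooth $X$-manifolds. It is $\pi_n$ of the Thom spectrum $T(X)$ of the
inverse of the universal bundle over the homotopy pullback $B_X=X\times_KBO$.
These groups form a homology theory on spaces over $K$. Its coefficients are
$\Omega_n^\spin=\Z,\Z/2,\Z/2,0,\Z$ for $0\le n\le4$, generated by the point,
the non-bounding circle $\eta$, its square, and the $K3$ surface. A loop on
which $a$ is non-trivial acts by reversing orientations.

For connected $X$ let $\kappa\in\Omega_4(X)$ be the class of $K3$. Then
$2\kappa=0$ if $a\ne0$. The Wang sequence shows that $\kappa$ generates
$\Omega_4(S^1)$, and that
\begin{equation}
\Omega_4(S^1)\cong\Z\ \text{ if }a=0,\qquad
\Omega_4(S^1)\cong\Z/2\ \text{ if }a\ne0.\tag{2.1}
\end{equation}

For a compact topological $5$-manifold with smooth boundary put
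$e(V)=\langle w_1(V)KS(V,\partial V),[V]\rangle$. This number vanishes on
smooth manifolds and is additive under gluing along boundary components. We use
three facts from \cite{KS} and \cite{FQ}. A smoothing of the boundary of a
$5$-manifold extends when the relative class $KS$ vanishes. Topological
transversality holds in all dimensions. A closed spin $4$-manifold has
Kirby--Siebenmann number equal to one eighth of its signature modulo~$2$.

\begin{result}{Proposition 2.2}
Let $X$ be connected, and let $V$ be a $5$-dimensional topological $X$-manifold
with smooth boundary. In $\Omega_4(X)$ we have $[\partial V]=0$ if $e(V)=0$ and
$[\partial V]=\kappa$ if $e(V)=1$. If $a\ne0$, there is such a $V$ with
$\partial V=K3$ and $e(V)=1$.
\end{result}

\begin{pf}
We may assume that $V$ is connected. Represent the dual of $KS(V,\partial V)$
by a circle $C$ in the interior with an open tubular neighborhood $U$. Then
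$e(V)=\langle w_1(V),[C]\rangle$. The relative class $KS$ vanishes on $V-C$, so
the smoothing of $\partial V$ extends over $V-C$. A regular level of a suitable
smooth function on $V-C$ cuts off a compact neighborhood $V'\subset U$ of $C$
with smooth boundary. The rest of $V$ is smooth, so $[\partial V]=[\partial V']$
and $e(V')=e(V)$. It suffices to compute $[\partial V']$ in
$\Omega_4(U)=\Omega_4(S^1)$.

If $e(V)=0$, then $U$ is orientable and $\partial V'$ has signature zero. Hence
$[\partial V']=0$ by (2.1). Let $e(V)=1$ and suppose that $[\partial V']=0$.
Capping $V'$ with a smooth null-bordism gives a closed topological
$S^1$-manifold $V''$ with $e(V'')=1$. The transverse preimage $H$ of a point of
$S^1$ is a two-sided spin $4$-manifold dual to $w_1(V'')$. Its
Kirby--Siebenmann number is $e(V'')=1$, so its signature is non-zero. But
cutting $V''$ along $H$ gives an oriented null-bordism of $H\sqcup H$. This
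contradiction and (2.1) show that $[\partial V']=\kappa$.

By Freedman's classification \cite{FQ}, $K3$ is homeomorphic to
$Y\#Y\#3(S^2\times S^2)$, where $Y$ is the simply connected manifold with form
$-E_8$. So $K3$ is topologically spin bordant to $Y\sqcup Y$. Over the circle
with $a\ne0$ the latter bounds $Y\times[0,1]$, the interval running once around
the circle. The resulting null-bordism of $K3$ has $e=1$, by (2.1) and the
first assertion. Now map the circle to a loop in $X$ on which $a$ is
non-trivial.
\end{pf}

We next express the non-vanishing of $\kappa$ as a lifting problem. The use of
the dual of a bordism spectrum to classify characters is standard; compare
\cite{BM,FH}.

\begin{result}{Lemma 2.3}
There is a fibration $E\to K$ whose fiber $E_0$ is connected and has
$\pi_i(E_0)=\Hom(\Omega^\spin_{4-i},\Q/\Z)$ for $i\ge1$, with the following
properties.
\begin{enumerate}
\item[\rm(a)] For connected $X$, a lifting of $(a,b)$ to $E$ determines,
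naturally in $X$, a character $\Omega_4(X)\to\Q/\Z$ taking $\kappa$ to
$\frac12$. Every such character arises in this way.
\item[\rm(b)] Regard $g\colon S^i\to E_0$, $2\le i\le4$, as a lifting of a
constant map. Its character takes $[S^i\times Y]$ to $[g](Y)$ for
$Y\in\Omega^\spin_{4-i}$.
\item[\rm(c)] Composition with the Hopf maps gives injections
$\pi_2(E_0)\to\pi_3(E_0)\to\pi_4(E_0)$.
\end{enumerate}
\end{result}

\begin{pf}
Let $I$ be the Brown--Comenetz spectrum \cite{BC}, so that
$[A,\Sigma^4I]=\Hom(\pi_4A,\Q/\Z)$ for every spectrum $A$. The spectra
$T(k)\simeq M\spin$, $k\in K$, form a local system over $K$, and $T(X)$ is the
homotopy colimit of its pullback to $X$; see \cite{AB}. Hence the spaces
$\Map(T(k),\Sigma^4I)$ are the fibers of a fibration over $K$ whose space of
sections over $X$ is $\Map(T(X),\Sigma^4I)$. The components of a fiber
correspond to the characters of $\Omega_4^\spin$. The character
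$K3\mapsto\frac12$ is invariant under change of sign, and we let $E$ be the
union of the corresponding components. This gives the homotopy groups and (a).
Part (b) follows from the splitting
$T(S^i)\simeq M\spin\vee\Sigma^iM\spin$. The maps in (c) are dual to the
surjections $\Omega_0^\spin\to\Omega_1^\spin\to\Omega_2^\spin$ given by
multiplication by $\eta$.
\end{pf}

The non-zero homotopy groups of $E_0$ thus form the coefficient systems $\Z/2$,
$\Z/2$ and $(\Q/\Z)^a$, in degrees $2$, $3$ and $4$. We now approximate $E$ by
an elementary space. Take $K_1=RP^\infty$, take $K_2$ to be a topological
abelian group, and let $C_2$ interchange two copies of $K_2$. Put
\[
F=S^\infty\times_{C_2}(K_2\times K_2),\qquad
W=S^\infty\times_{C_2}(K_2\vee K_2)\subset F .
\]
The map $q[z,x,y]=([z],x+y)$ is a fibration $F\to K$ with fiber $K_2$. The
space $W$ is the union of $RP^\infty$ and $S^\infty\times K_2$ along
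$S^\infty$. So $W\simeq K_1\vee K_2$, and $q|W$ corresponds to the inclusion of
the wedge in the product. We treat $W\to F$ and $W\to K$ as fibrations, with
fibers $\Psi$ and $\Phi$, and seek a map $\phi$ completing the diagram
\begin{equation}
\begin{array}{ccc}
W&\overset{\phi}{\longrightarrow}&E\\[2pt]
\big\downarrow&&\big\downarrow\\[2pt]
F&\overset{q}{\longrightarrow}&K.
\end{array}\tag{2.4}
\end{equation}

\begin{result}{Proposition 2.5}
A map $\phi$ as in {\rm(2.4)} exists. The induced map $\Phi\to E_0$ is an
isomorphism on $\pi_i$ for $i\le3$. It is injective on $\pi_4(\Phi)\cong\Z/4$.
\end{result}

\begin{pf}
We have $\Omega_4(K_1)=\Omega_4^{\mathrm{Pin}^+}$ and
$\Omega_4(K_2)=\Omega_4^{SO}$, so there is a Mayer--Vietoris sequence
\[
\Omega_4^\spin\longrightarrow\Omega_4^{\mathrm{Pin}^+}\oplus\Omega_4^{SO}
\longrightarrow\Omega_4(W).
\]
The $K3$ surface represents $8\in\Z/16=\Omega_4^{\mathrm{Pin}^+}$ by
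\cite{KiT}. As $\Omega_4^\spin$ injects into $\Omega_4^{SO}$, the element
$(8,0)$ is not in the image of the first map. So $\kappa$ has order two in
$\Omega_4(W)$. Choose a character $\chi$ with $\chi(\kappa)=\frac12$, and let
$\phi$ be a corresponding lifting.

The space $\Psi$ is the homotopy fiber of $K_2\vee K_2\to K_2\times K_2$. This
is the join $\Omega K_2*\Omega K_2\simeq\Sigma(RP^\infty\wedge RP^\infty)$
\cite{Ga}. It is $2$-connected, with $\pi_3(\Psi)=\Z/2$ and
$H_4(\Psi;\Z)=\Z/2$. Its $4$-skeleton lies in $\Sigma(RP^2\wedge RP^2)$. The
group $\pi_4$ of this subcomplex is stable, and by duality it is the group
$\Z/4$ of stable self-maps of a mod $2$ Moore space. So $\pi_4(\Psi)$ is a
quotient of $\Z/4$. The fibration $\Psi\to\Phi\to K_2$ shows that $\Phi$ is
simply connected, that $\pi_2(\Phi)=\Z/2$, and that $\pi_i(\Phi)=\pi_i(\Psi)$
for $i\ge3$.

We test $\phi$ on $S^1\times S^2$, with $a$ and $b$ the generators. The
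multiples of $\kappa$ have index at most two in $\Omega_4(S^2)$, because
$\Omega_4(S^2,*)\cong\Omega_2^\spin$. The rational elliptic surface $R\to S^2$
is an $S^2$-manifold, since $w_2(R)$ is dual to a fiber. Its signature is $-8$,
and that of $K3$ is $-16$. Hence the signature is injective on $\Omega_4(S^2)$,
and $\kappa=2[R]$. Transport around $S^1$ reverses orientations, so it takes
$[R]$ to $-[R]$. Thus $\kappa=0$ in $\Omega_4(S^1\times S^2)$, and
$S^1\times S^2$ does not lift to $E$. The only obstruction lies in
$H^3(S^1\times S^2;\pi_2(E_0))$, and it is the image under $\phi_*$ of the
primary obstruction to lifting to $W$. Therefore $\phi_*$ is non-zero on the
generator $\iota$ of $\pi_2(\Phi)$.

By Lemma 2.3(c), $\phi_*$ is non-zero on the composites $\iota\eta$ and
$\iota\eta^2$ with the Hopf maps. This settles $\pi_3$. The non-zero element
$\iota\eta^2$ lies in the kernel of the surjective Hurewicz map
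$\pi_4(\Psi)\to H_4(\Psi;\Z)$. So $\pi_4(\Psi)=\Z/4$, its element of order two
is $\iota\eta^2$, and $\phi_*$ is injective on it.
\end{pf}

The space $\Phi$ is $\Sigma RP^\infty$, whose low homotopy groups were already
known; see \cite{MW}. We fix $\chi$ and $\phi$, and identify $\pi_4(\Phi)$ with
$(\Z/4)^a\subset(\Q/\Z)^a$.

A \emph{separation} over a subspace of $X$ is a lifting of $(a,b)$ to $W$ over
that subspace, that is, a deformation of $(a,b)$ into $K_1\vee K_2$. A
separation $\sigma$ over $X^4$ has an obstruction class
\[
o(\sigma)\in H^5(X;(\Z/4)^a),
\]
which we evaluate on $H_5(X;\Z^a)$. Let $\widetilde X$ be the double cover
defined by $a$. For $y\in H^3(X)$ put $Dy=Sq^2y+aSq^1y+(a^2+b)y$, and let
\[
Z_5(X)=\{h\in H_5(X;\Z^a):\langle Dy,h\rangle=0\text{ for all }y\in H^3(X)\}.
\]

\begin{result}{Proposition 2.6}
Let $X$ be connected. A separation over $X^4$ determines a class
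$u\in H^2(\widetilde X)$ with $\tr(u)=b$ and $N(u)=0$ in $H^4(X)$, and every
such class occurs. For fixed $u$, the homomorphisms
$\langle o(\sigma),\cdot\rangle\colon H_5(X;\Z^a)\to\Z/4$ form one coset of the
group of homomorphisms $2\langle Dy,\cdot\rangle$, $y\in H^3(X)$.
\end{result}

\begin{pf}
A map $g\colon X\to F$ over $a\colon X\to K_1$ is the same as an equivariant
map $\widetilde X\to K_2\times K_2$, hence the same as a map
$u\colon\widetilde X\to K_2$. The second coordinate of $qg$ sums $u$ over the
two sheets, so it represents $\tr(u)$. Since the fiber of $q$ is $K_2$, any
lifting to $F$ over $X^4$ extends over $X$. So all separations over $X^4$ are
obtained by choosing $g$ with $\tr(u)=b$ and deforming $g|X^4$ into $W$.

As $\Psi$ is $2$-connected, the only obstruction to this deformation is the
pullback of the generator of
\[
H^4(F,W)=\widetilde H^4\big(S^\infty_+\wedge_{C_2}(K_2\wedge K_2)\big)=\Z/2 .
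\]
That generator is the external Steenrod square of the fundamental class of
$K_2$, and its pullback is by definition $N(u)$. Since
$\pi_4(\Psi)=\pi_4(\Phi)$, the class $o(\sigma)$ is the next obstruction to
deforming $g$ into $W$. The set of its values therefore depends only on $u$.

Two deformations $\sigma,\sigma'$ of $g|X^4$ may be assumed to agree on $X^2$.
Their difference on the $3$-cells is a cocycle $y$ with values in
$\pi_3(\Psi)=\Z/2$, and for fixed $\sigma$ every cocycle occurs. Let
$\chi_\sigma$ be the pullback of $\chi$ to $\Omega_4(X^4)$. By Lemma 2.3(b),
the obstruction cocycle of $\phi\sigma$ is the composite of $\chi_\sigma$ with
\[
\partial\colon C_5(X;\Z^a)=\Omega_5(X^5,X^4)\longrightarrow\Omega_4(X^4).
\]
If $h$ is a cycle, $\partial h$ comes from an element of $\Omega_4(X^3)$. The
image of this element in $\Omega_4(X^3,X^2)=C_3(X;\Omega_1^\spin)$ represents
the Atiyah--Hirzebruch differential $d^2h$. The maps $T(X^3)\to\Sigma^4I$
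defined by $\sigma$ and $\sigma'$ agree on $T(X^2)$, and their difference on
the quotient is given by $y$. Hence
\[
\langle o(\sigma')-o(\sigma),h\rangle=2\langle y,d^2h\rangle .
\]
The differential $d^2$ is computed as in Teichner \cite{T}. Since $M\spin$ has
no cells in dimensions $1$ to $3$, it records attaching maps $\eta$ in $T(X)$,
and so is dual to $Sq^2$. The Thom class $U$ has $Sq^1U=aU$ and
$Sq^2U=(a^2+b)U$. Thus $Sq^2(yU)=(Dy)U$, and
$\langle y,d^2h\rangle=\langle Dy,h\rangle$.
\end{pf}

For $u$ with $\tr(u)=b$ and $N(u)=0$ we can now define
\[
\omega(u)\colon Z_5(X)\longrightarrow\Z/4,\qquad
\omega(u)(h)=\langle o(\sigma),h\rangle ,
\]
where $\sigma$ is any separation over $X^4$ that determines $u$. The next
theorem relates it to (1.2). Let $V_0$ denote the complement in $V$ of the
interior of a locally flat $5$-ball.

\begin{result}{Theorem 2.7}
Let $V$ be a closed connected topological $5$-manifold. Then $(w_1,w_2)$ has a
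separation $\sigma$ over $V_0$, and every such separation satisfies
$\langle o(\sigma),[V]\rangle=2e(V)$ in $\Z/4$. Consequently $V$ has a
simplicial triangulation if and only if $V=U_1\cup U_2$ for open sets with
$w_1(U_1)=0$ and $w_2(U_2)=0$.
\end{result}

\begin{pf}
A compact connected $5$-manifold with non-empty boundary has no cohomology
above degree four, for any local coefficients. In obstruction theory it
therefore behaves as a $4$-complex.

Existence is clear if $V$ is orientable, so assume that it is not. The Wu class
$v_3=w_1w_2$ vanishes, and the Gysin sequence gives $u\in H^2(\widetilde V)$
with $\tr(u)=w_2$. We claim that $N(u)=0$.

Suppose not. Represent the dual of $N(u)$ by a circle $C$, and choose
$x\in H^1(V)$ with $\langle x,[C]\rangle=1$. Let $V_1$ be the complement of an
open tube about $C$. Its boundary $M$ is a smooth $3$-sphere bundle over $C$;
let $S$ be a fiber. Since $N(u)$ vanishes on $V_1$, the map $V\to F$ given by
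$u$ deforms into $W$ over $V_1$. The relative obstruction in $H^4(V,V_1)=\Z/2$
maps to $N(u)\ne0$. So the separation on $S$, compared with the meridian disk,
is the non-zero element $\gamma\in\pi_3(\Psi)=\pi_3(\Phi)$.

The separation makes $V_1$ a $W$-manifold. Twisting the homotopy in this
structure by $x\in H^1(V_1)=\pi_1\Map(V_1,K_2)$ gives a second structure;
locally this is the usual change of spin structure. Let $s,s'$ be the two
structures induced on $M$. By Proposition 2.2, both $[M,s]$ and $[M,s']$ equal
$e(V_1)\kappa$ in $\Omega_4(W)$.

On the other hand, $x|M$ is dual to $S$. Remove an open tube about
$S\times\{\frac12\}$ from $(M,s)\times[0,1]$, and twist the structure on the
remainder by the class dual to what is left of $S\times[\frac12,1]$. The result
is a smooth bordism showing that $[M,s']-[M,s]=[S\times\eta]$. By Lemma 2.3(b)
and Proposition 2.5,
\[
\chi[S\times\eta]=(\phi_*\gamma)(\eta)=\tfrac12 .
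\]
This contradiction proves the claim. So a separation exists over $V_0$.

Any separation $\sigma$ makes $V_0$ a $W$-manifold with $e(V_0)=e(V)$. Its
restriction to $\partial V_0=S^4$ represents
$\langle o(\sigma),[V]\rangle\in\pi_4(\Phi)$, up to sign. By Lemma 2.3(b) and
Proposition 2.2, the image of this element in $\Q/\Z$ is
$\chi[\partial V_0]=e(V)/2$. This proves the formula.

By (1.2), $V$ is thus triangulable if and only if $(w_1,w_2)$ deforms into
$K_1\vee K_2$ over all of $V$. Given such a deformation, let $U_1$ and $U_2$ be
the preimages of regular neighborhoods of $K_2$ and $K_1$ in the wedge.
Conversely, shrink $U_1,U_2$ to a closed cover $A_1,A_2$, and deform
$w_i\colon V\to K_i$ so that it takes $A_i$ to the base point.
\end{pf}

Let $f\colon V\to X$ be a closed $5$-dimensional topological $X$-manifold. The
Wu formulas give $f_*[V]\in Z_5(X)$. Since $f|V_0$ deforms into $X^4$,
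naturality and Theorem 2.7 yield
\begin{equation}
\omega(u)(f_*[V])=2e(V)\tag{2.8}
\end{equation}
whenever $\omega(u)$ is defined.

\section{Equivalent formulations of $SE$}

Let $\pi$ be finitely presented, let $(\pi,a,b)$ be a type with $a\ne0$, and
put $X=B\pi$. Call an $X$-structure on a closed connected smooth $4$-manifold
\emph{full} if it induces an isomorphism of fundamental groups. Since
$\pi_2(B_X)=0$, full structures correspond to the normal $1$-smoothings of
\cite{K2}. Kreck's theorem \cite[Theorem~C]{K2} states that manifolds with
bordant full structures are stably diffeomorphic. Two full structures on one
manifold differ by a fiber homotopy self-equivalence of $B_X\to BO$
\cite[Section~2]{K2}. So if one of them is null-bordant, all are. The
equivalence of $SE$ with statement (1) below is known \cite{K1,KP}, and we
include the short argument.

\begin{result}{Theorem 3.1}
Each of the following is necessary and sufficient for the existence of a stably
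exotic pair of type $(\pi,a,b)$.
\begin{enumerate}
\item[\rm(1)] $\kappa\ne0$ in $\Omega_4(X)$.
\item[\rm(2)] Every closed topological $5$-manifold $V$ admitting a map
$f\colon V\to X$ with $w_1(V)=f^*a$ and $w_2(V)=f^*b$ has a simplicial
triangulation.
\item[\rm(3)] Over $X^4$ the map $(a,b)$ has a deformation $\sigma$ into
$K_1\vee K_2$ whose obstruction class $o(\sigma)$ vanishes on $H_5(\pi;\Z^a)$.
\item[\rm(4)] Some $u\in H^2(\ker a)$ satisfies $\tr(u)=b$, $N(u)=0$ and
$\omega(u)=0$.
\item[\rm(5)] Some $u\in H^2(\ker a)$ satisfies $\tr(u)=b$ and $N(u)=0$. For
one such $u$, or equivalently for each, $\omega(u)$ vanishes on the classes
$f_*[V]$ of the manifolds in {\rm(2)}.
\end{enumerate}
\end{result}

\begin{pf}
$SE\Leftrightarrow(1)$\quad Suppose that $\kappa=0$, and let $M$ and $M'$ be
stably homeomorphic and of the given type. After stabilizing we may assume that
they are homeomorphic. Transport a full structure along a homeomorphism. The
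mapping cylinder is a topological $X$-manifold with smooth boundary, so
$[M]=[M']$ by Proposition 2.2. Hence $M$ and $M'$ are stably diffeomorphic.

Suppose that $\kappa\ne0$. Thicken a finite presentation complex of $\pi$ to a
smooth $5$-dimensional handlebody with Stiefel--Whitney classes induced from
$a$ and $b$. Its boundary $M$ has a null-bordant full structure, while $M\#K3$
has a full structure representing $\kappa$. So these manifolds are not stably
diffeomorphic. Write $K3$ as $Y\#Y\#3(S^2\times S^2)$ as before, and slide one
summand $Y$ around an orientation-reversing loop of $M$. Since $Y\#(-Y)$ is
homeomorphic to $8(S^2\times S^2)$, the manifold $M\#K3$ is homeomorphic to
$M\#11(S^2\times S^2)$.

\medskip
$(1)\Leftrightarrow(2)$\quad A non-triangulable manifold in (2) has a component
$V$ with $e(V)=1$. It is an $X$-manifold with empty boundary, so $\kappa=0$ by
Proposition 2.2. Conversely, suppose that $K3$ bounds a smooth $X$-manifold.
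Glue this to the topological null-bordism of Proposition 2.2. The result is a
closed $X$-manifold with $e=1$, which is not triangulable by (1.2).

\medskip
$(1)\Leftrightarrow(3)$\quad Since $2\kappa=0$, Lemma 2.3(a) shows that (1)
holds if and only if $(a,b)$ lifts to $E$. Moreover
\[
H^5(X;\pi_4(E_0))=\Hom(H_5(X;\Z^a),\Q/\Z),
\]
and $\phi_*$ is injective on $\pi_4(\Phi)$. So the condition on $o(\sigma)$ in
(3) says that $\phi_*o(\sigma)=0$.

If this condition holds, then $\phi\sigma|X^3$ extends to a lifting over $X^5$.
It then extends over $X$, because $\pi_i(E_0)=0$ for $i>4$.

Conversely, let $s\colon X\to E$ be a lifting. By Proposition 2.5 the homotopy
fiber of $\phi$ is $2$-connected. So after a vertical homotopy we have
$s|X^3=\phi\sigma$ for a separation $\sigma$ over $X^3$. The cocycle
obstructing the extension of $\sigma$ over $X^4$ is carried to that of $s|X^3$,
which is zero, by the isomorphism $\pi_3(\Phi)\to\pi_3(E_0)$. Hence $\sigma$
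extends over $X^4$. The liftings $\phi\sigma$ and $s|X^4$ agree on $X^3$, so
their obstruction cocycles are cohomologous. Thus $\phi_*o(\sigma)=0$.

\medskip
$(3)\Leftrightarrow(4)$\quad Proposition 2.6 and the definition of $\omega$
show that (3) implies (4). Given $u$ as in (4), choose a separation $\sigma$
over $X^4$ that determines it. The group $Z_5(X)$ is the kernel of
$d^2\colon H_5(X;\Z^a)\to H_3(X)$. So $\langle o(\sigma),\cdot\rangle$ factors
through a subspace of the $\Z/2$-vector space $H_3(X)$. It therefore takes
values in $2\Z/4$ and equals
$2\langle y,d^2(\cdot)\rangle=2\langle Dy,\cdot\rangle$ for some $y\in H^3(X)$.
By Proposition 2.6 another separation satisfies (3).

\medskip
$(4)\Leftrightarrow(5)$\quad Statement (4) gives (5) for one $u$. If (5) holds
for one $u$, then (2.8) and (1.2) give (2), and hence (4). By (2.8) again, (2)
gives the vanishing in (5) for each $u$.
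\end{pf}

Statement (3) holds whenever $(a,b)$ has a separation over all of $X$. For
instance, $SE$ holds if $\pi$ is an amalgamated product $G_1*_HG_2$ with
$a|G_1=0$ and $b|G_2=0$, whatever the homology of $\pi$. In the other
direction, all three obstructions occur.

\begin{result}{Corollary 3.2}
For each $j\in\{1,2,3\}$ there is a type for which the first $j-1$ equations of
{\rm(1.3)} have a common solution, but the first $j$ do not. In particular,
there is a type with $B\pi$ a finite complex for which $[K3]$ is non-zero over
the $4$-skeleton and yet no stably exotic pair exists.
\end{result}

\begin{pf}
For $j=1$ take $\pi=\Z^3$ with $ab\ne0$. The image of the transfer is
annihilated by $a$, so it does not contain $b$.

For $j=2$ take $\pi=C_2\wr C_2$ with $\ker a=C_2\times C_2$. Write
$H^*(\ker a)=(\Z/2)[x_1,x_2]$ and put $b=\tr(x_1^2)$. Then $b\ne0$, since it
restricts to $x_1^2+x_2^2$. So any $u$ with $\tr(u)=b$ is non-zero. The
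restriction of $N(u)$ is the product of $u$ and its conjugate, and this is
non-zero in a polynomial ring.

For $j=3$ take a closed connected $5$-manifold $V$ with $e(V)=1$, such as that
of \cite{GS2}. It has the homotopy type of a finite complex \cite{KS}. The
finite form of the Kan--Thurston theorem \cite{KT,Le} provides a finite
aspherical complex $X$ and a map $t\colon X\to V$ inducing isomorphisms in
homology for all local coefficient systems on $V$. Put $a=t^*w_1(V)$ and
$b=t^*w_2(V)$, so that $a\ne0$. The map $t|X^4$ deforms into $V_0$. Hence
Theorem 2.7 gives a separation over $X^4$. It follows that the first two
equations have a solution, and that $\kappa\ne0$ in $\Omega_4(X^4)$. The
Atiyah--Hirzebruch spectral sequence shows that
$t_*\colon\Omega_4(X)\to\Omega_4(V)$ is an isomorphism, and $\kappa=0$ in
$\Omega_4(V)$ by Proposition 2.2. So $SE$ fails, and $\omega(u)\ne0$ for every
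solution $u$ of the first two equations.
\end{pf}

If $V$ is a closed non-orientable aspherical $5$-manifold, Theorems 2.7 and 3.1
show that the type $(\pi_1V,w_1(V),w_2(V))$ satisfies $SE$ exactly when $V$ is
triangulable. Whether such a $V$ can fail to be triangulable is a question of
Davis, Fowler and Lafont \cite{DFL}, which we do not answer.

\begin{thebibliography}{99}

\bibitem{AB} M.~Ando, A.~Blumberg, D.~Gepner, M.~Hopkins, C.~Rezk, \emph{An
$\infty$-categorical approach to $R$-line bundles, $R$-module Thom spectra, and
twisted $R$-homology}, J. Topol. 7 (2014) 869--893.

\bibitem{BC} E.~H.~Brown, M.~Comenetz, \emph{Pontrjagin duality for generalized
homology and cohomology theories}, Amer. J. Math. 98 (1976) 1--27.

\bibitem{BM} G.~Brumfiel, J.~Morgan, \emph{The Pontrjagin dual of
$4$-dimensional spin bordism}, preprint (2018).

\bibitem{CS} S.~Cappell, J.~Shaneson, \emph{Some new four-manifolds}, Ann. of
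Math. 104 (1976) 61--72.

\bibitem{DFL} M.~Davis, J.~Fowler, J.-F.~Lafont, \emph{Aspherical manifolds
that cannot be triangulated}, Algebr. Geom. Topol. 14 (2014) 795--803.

\bibitem{Ev} L.~Evens, \emph{A generalization of the transfer map in the
cohomology of groups}, Trans. Amer. Math. Soc. 108 (1963) 54--65.

\bibitem{FH} D.~Freed, M.~Hopkins, \emph{Reflection positivity and invertible
topological phases}, Geom. Topol. 25 (2021) 1165--1330.

\bibitem{FQ} M.~Freedman, F.~Quinn, \emph{Topology of $4$-manifolds}, Princeton
University Press (1990).

\bibitem{GS1} D.~Galewski, R.~Stern, \emph{Classification of simplicial
triangulations of topological manifolds}, Ann. of Math. 111 (1980) 1--34.

\bibitem{GS2} D.~Galewski, R.~Stern, \emph{A universal $5$-manifold with
respect to simplicial triangulations}, in: Geometric Topology, Academic Press
(1979) 345--350.

\bibitem{Ga} T.~Ganea, \emph{A generalization of the homology and homotopy
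suspension}, Comment. Math. Helv. 39 (1965) 295--322.

\bibitem{Go} R.~Gompf, \emph{Stable diffeomorphism of compact $4$-manifolds},
Topology Appl. 18 (1984) 115--120.

\bibitem{KT} D.~Kan, W.~Thurston, \emph{Every connected space has the homology
of a $K(\pi,1)$}, Topology 15 (1976) 253--258.

\bibitem{KP} D.~Kasprowski, M.~Powell, \emph{Stably exotic $4$-manifolds},
preprint (2025).

\bibitem{KS} R.~Kirby, L.~Siebenmann, \emph{Foundational essays on topological
manifolds, smoothings, and triangulations}, Ann. of Math. Studies 88, Princeton
University Press (1977).

\bibitem{KiT} R.~Kirby, L.~Taylor, \emph{Pin structures on low-dimensional
manifolds}, in: Geometry of Low-Dimensional Manifolds 2, London Math. Soc.
Lecture Note Ser. 151 (1990) 177--242.

\bibitem{K1} M.~Kreck, \emph{Some closed $4$-manifolds with exotic
differentiable structure}, in: Algebraic Topology, Aarhus 1982, Lecture Notes
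in Math. 1051, Springer (1984) 246--262.

\bibitem{K2} M.~Kreck, \emph{Surgery and duality}, Ann. of Math. 149 (1999)
707--754.

\bibitem{Le} I.~Leary, \emph{A metric Kan--Thurston theorem}, J. Topol. 6
(2013) 251--284.

\bibitem{Man} C.~Manolescu, \emph{Pin(2)-equivariant Seiberg--Witten Floer
homology and the triangulation conjecture}, J. Amer. Math. Soc. 29 (2016)
147--176.

\bibitem{Mat} T.~Matumoto, \emph{Triangulation of manifolds}, Proc. Sympos.
Pure Math. 32, Part 2, Amer. Math. Soc. (1978) 3--6.

\bibitem{MW} R.~Mikhailov, J.~Wu, \emph{On homotopy groups of the suspended
classifying spaces}, Algebr. Geom. Topol. 10 (2010) 565--625.

\bibitem{R} D.~Randall, \emph{Equivalences to the triangulation conjecture},
Algebr. Geom. Topol. 2 (2002) 1147--1154.

\bibitem{T} P.~Teichner, \emph{On the signature of four-manifolds with
universal covering spin}, Math. Ann. 295 (1993) 745--759.

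\end{thebibliography}

\end{document}
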